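\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inv}{^{-1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\define}[1]{\textbf{#1}}

\title{\Large A short route to the second and third systoles\\ of a combinatorial surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a weighted graph of complexity $n$ cellularly embedded on an orientable surface. Its $k$-th systole is a shortest non-contractible closed walk homotopic to none of the previous $k-1$ systoles. Ebbens and Lazarus proved that a second systole can be computed in $O(n^2\log n)$ time, or in $O(n\log n)$ time on a fixed surface, and a third systole in $O(n^3)$ time. We give a short proof of these results.

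The proof rests on one counting lemma: $2^d+1$ pairwise non-homotopic walks with the same endpoints always pair up into closed walks of more than $d$ homotopy classes. With this lemma we need neither a classification of the crossings of three systoles nor any algorithm for essential arcs or cycles. The same proof yields the first $k$ systoles in $O(n^3)$ time for every fixed $k$, and a variant of the lemma makes the dependence on $k$ polynomial.
\end{abstract}

\section{Introduction}

A shortest non-contractible closed walk of a graph on a surface is called a \define{first systole}. Thomassen~\cite{t} showed how to find one in polynomial time, and several faster algorithms have followed~\cite{eh,cm,k,cce}. Repeatedly taking a shortest non-contractible closed walk in a homotopy class that has not yet been used gives the \define{second systole}, the \define{third systole}, and so on. Their lengths form the \define{length spectrum} of the surface.

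Delecroix, Ebbens, Lazarus and Yakovlev~\cite{dely} computed the length spectrum on the torus, where the fundamental group is abelian. For arbitrary genus, Ebbens and Lazarus~\cite{el} gave algorithms for the second and third systoles. The purpose of this paper is to give a simpler proof of their two main theorems, in the following form.

\begin{theorem}\label{thm:second}
On an orientable combinatorial surface of complexity $n$ and genus $g$ with $b$ boundary components, one can find a second systole in $O(n^2\log n)$ time, or in $O((b^2+g^2)n\log n)$ time.
\end{theorem}

\begin{theorem}\label{thm:third}
On an orientable combinatorial surface of complexity $n$, one can find a third systole in $O(n^3)$ time. More generally, one can find the first $k$ systoles in $O(k\,8^k n^3)$ time.
\end{theorem}

The second bound of Theorem~\ref{thm:second} reads $O((b^2+g^3)n\log n)$ in~\cite{el}; the gain comes only from quoting a faster algorithm for the first systole. The extension of Theorem~\ref{thm:third} to $k>3$ is left open in~\cite{el}.

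The proof in~\cite{el} classifies the ways in which the first three systoles can cross, and then treats five configurations. One of them requires shortest essential arcs between all pairs of vertices of a boundary component. Both algorithms also call the shortest essential cycle algorithm of Erickson and Worah~\cite{ew}. We do not use or reprove any of these ingredients.

Our argument for Theorem~\ref{thm:third} is as follows. Start at a vertex of a $k$-th systole and run Dijkstra's algorithm in the universal cover, until some vertex of the graph has been reached in $2^{k-1}+1$ non-homotopic ways. If the search radius is then more than half the length of the systole, the search has seen both of its halves. If not, the counting lemma shows that two of these $2^{k-1}+1$ walks already form a $k$-th systole. For Theorem~\ref{thm:second}, we use the same lemma to show that one of four explicit candidates is a second systole.

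Several ideas are borrowed. Building a closed walk from two short walks and an edge goes back to Thomassen~\cite{t}. Portions of the universal cover are searched in~\cite{cm,k}, and running Dijkstra's algorithm on homotopy classes of walks is familiar in motion planning~\cite{blk}. The first three of our four candidates come from~\cite{el}. The fourth is obtained by cutting along a shortest path between two boundary components, a classical device that serves a similar purpose in~\cite{ew}. The main new point is the counting lemma, which tells the search when it may stop.

\paragraph*{Organization of paper.}
Section~\ref{sec:prelim} fixes the terminology and states the results that we quote. The counting lemma is proved in Section~\ref{sec:count}, and the four candidates are studied in Section~\ref{sec:config}. Section~\ref{sec:compute} contains the two algorithms; the one for the third systole does not depend on Section~\ref{sec:config}. In Section~\ref{sec:discussion} we make the dependence on $k$ polynomial.

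\section{Preliminaries}\label{sec:prelim}

\paragraph{Combinatorial curves and surfaces.}
A \define{combinatorial surface} $(S,G)$ is obtained from a graph $G$ with positive edge weights, cellularly embedded on a closed connected orientable surface, by removing a small open disk from the interior of some of the faces. These faces are \define{perforated}. Loops and multiple edges are allowed, and the \define{complexity} $n$ is the number of vertices and edges. We assume that $S$ is not simply connected, since otherwise it has no systole. When we cut $S$ along a subgraph, we regard the new boundary components as perforated faces.

We write $|p|$ for the length of a walk $p$, $p\inv$ for its reverse, and $p\cdot q$ for a concatenation. The notation $p\sim q$ means that $p$ and $q$ are homotopic with fixed endpoints. A \define{cycle} is a closed walk with no repeated vertex or edge.

\paragraph{Classes and systoles.}
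The \define{class} of a closed walk is its free homotopy class, taken up to reversal. Two closed walks based at $x$ are thus in the same class if and only if they define elements of $\pi_1(S,x)$ that are conjugate up to inversion. We use the word class in this sense for the elements of any group. Given $\ell_1,\dots,\ell_{k-1}$, a \define{$k$-th systole} $\ell_k$ is a shortest non-contractible closed walk that is in the class of none of them.

\begin{lemma}\label{lem:cycle}
A systole of length less than $2|\ell_1|$ is a cycle.
\end{lemma}
\begin{proof}
If it repeats a vertex, it splits into two closed walks. The shorter one has length less than $|\ell_1|$, so it is contractible, and deleting it shortens the systole within its class. This is impossible. A closed walk that repeats an edge but no vertex has the form $e\cdot e\inv$ and is contractible.
\end{proof}

\paragraph{Topological facts.}
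A contractible simple closed curve bounds a disk~\cite[Th.~1.7]{e}. The algebraic intersection number of two closed curves depends, up to sign, only on their classes. The group $\pi_1(S)$ is torsion-free. It is also \define{residually a finite 2-group}: for any finite set of non-trivial elements, there is a homomorphism to a finite group of order a power of two that kills none of them. This last fact is classical for free groups~\cite{g}, and it extends to closed orientable surfaces because their groups are residually free~\cite{b}.

\paragraph{Subroutines.}
We use three standard algorithms, all of which are also used in~\cite{el}.
\begin{enumerate}[label=(A\arabic*)]
\item\label{a:test} \emph{Homotopy tests}~\cite{lr,ewh}. Given closed walks with $m$ edges in total, one can decide in $O(n+m)$ time whether one is contractible, or whether two are freely homotopic.
\item\label{a:sys} \emph{First systole.} One can find a first systole in $O(n^2\log n)$ time~\cite{eh} or, when $S$ is closed, in $O(g^2n\log n)$ time~\cite{cce}.
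\item\label{a:mssp} \emph{Multiple-source shortest paths}~\cite{cce}. Given a face, after $O((g+1)n\log n)$ preprocessing time, the distance from any vertex of this face to any other vertex can be retrieved in $O(\log n)$ time.
\end{enumerate}
Boundaries are handled by the usual reductions. For~\ref{a:test}, pass to the double of $S$, which has complexity $O(n)$ and retracts onto $S$. For~\ref{a:sys}, fill each perforation with a handle carrying two loop edges, each heavier than all of $G$. The group $\pi_1(S)$ injects into that of the resulting closed surface of genus $g+b$, so the first systoles are unchanged, and the near-linear bound becomes $O((b^2+g^2)n\log n)$.

The near-linear algorithms of~\cite{cce} break ties by perturbing the weights. Their bounds hold with high probability, or in the worst case with an extra factor $\log n$. The near-linear bound of Theorem~\ref{thm:second} inherits this proviso, as does the one in~\cite{el}. All our other bounds are deterministic, and our own arguments make no assumption on ties.

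\section{Walks and homotopy classes}\label{sec:count}

The following counting lemma is used in both algorithms.

\begin{lemma}\label{lem:count}
Let $p_1,\dots,p_m$ be pairwise non-homotopic walks with the same endpoints. If the closed walks $p_i\cdot p_j\inv$, for $i\neq j$, lie in at most $d$ classes, then $m\leq 2^d$.
\end{lemma}
\begin{proof}
Let $a_i\in\pi_1(S)$ be represented by $p_i\cdot p_1\inv$, so that $a_ia_j\inv$ is represented by $p_i\cdot p_j\inv$. Map $\pi_1(S)$ to a finite 2-group without killing any $a_ia_j\inv$ with $i\neq j$. The $a_i$ remain distinct, and elements in the same class remain so. It therefore suffices to prove the following statement.
\begin{quote}
If $A$ is a subset of a finite 2-group $Q$ and the non-trivial elements of $AA\inv$ lie in at most $d$ classes, then $\#A\leq 2^d$.
\end{quote}
We use induction on $\#Q$, the case of the trivial group being clear. A non-trivial finite 2-group has a central element $z$ of order two. Let $\bar A$ be the image of $A$ in $Q/\langle z\rangle$. If $z\notin AA\inv$, then $\#A=\#\bar A\leq 2^d$ by induction. If $z\in AA\inv$, then $\{z\}$ is one of the classes, and it becomes trivial in the quotient. At most $d-1$ non-trivial classes remain, so $\#A\leq 2\,\#\bar A\leq 2\cdot 2^{d-1}$.
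\end{proof}

Since $\pi_1(S)$ is infinite, the lemma shows in particular that a $k$-th systole exists for every $k$.

\section{Configurations of the first two systoles}\label{sec:config}

Fix a first systole $\ell_1$, which is a cycle by Lemma~\ref{lem:cycle}. Cutting $(S,G)$ along $\ell_1$ gives a possibly disconnected surface $(S',G')$, bounded in part by two disjoint copies $\beta_1,\beta_2$ of $\ell_1$. The two copies of a vertex of $\ell_1$ are \define{twins}. Let $\hat S$ be obtained from $S'$ by gluing disks, the \define{caps}, along $\beta_1$ and $\beta_2$.

If $\ell_1$ is non-separating, let $P$ be a shortest path in $G'$ from $\beta_1$ to $\beta_2$. It meets $\beta_1\cup\beta_2$ only at its endpoints. Let $S''$ be obtained by cutting $S'$ along $P$. Walks in these surfaces project to walks of the same length in $G$, and we keep the same names for the projections. Our four \define{candidates} are
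\begin{itemize}
\item $c_1=\ell_1^2$,
\item $c_2$, a shortest non-contractible closed walk of $\hat S$,
\item $c_3$, a shortest among the paths of $G'$ that join two twins,
\item $c_4$, a shortest non-contractible closed walk of $S''$.
\end{itemize}
A candidate that does not exist is given infinite length. For instance, $c_3$ and $c_4$ do not exist when $\ell_1$ is separating.

\begin{lemma}\label{lem:valid}
In $S$, no candidate is contractible or in the class of $\ell_1$.
\end{lemma}
\begin{proof}
As $\pi_1(S)$ is torsion-free, the trivial walk, $\ell_1$ and $\ell_1^2$ are pairwise non-homotopic. By Lemma~\ref{lem:count} with $d=1$, the walk $c_1$ is not in the class of $\ell_1$.

Collapsing $\ell_1$ to a point turns $S$ into $\hat S$ with two points identified. By van Kampen's theorem, $c_2$ remains non-contractible in this quotient, whereas every walk in the class of $\ell_1$ becomes contractible. This settles the case of $c_2$.

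The walk $c_3$ has algebraic intersection number $\pm1$ with $\ell_1$, whereas $\ell_1$ and contractible walks have intersection number $0$ with it.

Finally, $c_4$ is a cycle of $S''$ by Lemma~\ref{lem:cycle}. Push it into the interior of $S''$ to get a simple closed curve $\gamma$ of $S$ disjoint from the connected set $X=\ell_1\cup P$. A disk bounded by $\gamma$ in $S$ cannot contain $\ell_1$, so it would avoid $X$ and lie in $S''$. Hence $\gamma$ is non-contractible in $S$. Closing up $P$ along $\ell_1$ gives a closed curve in $X$ that has intersection number $\pm1$ with $\ell_1$ and $0$ with $\gamma$. So $\gamma$ is not in the class of $\ell_1$.
\end{proof}

\begin{lemma}\label{lem:ear}
If the second systoles are shorter than $2|\ell_1|$, then one of them is the projection of a cycle of $G'$ or of a path of $G'$ joining two twins.
\end{lemma}
\begin{proof}
Call an edge \emph{outer} if it is not in $\ell_1$, and choose a second systole $c$ with the fewest outer edges. It is a cycle by Lemma~\ref{lem:cycle}. We claim that $c\setminus\ell_1$ is connected.

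Otherwise, two distinct vertices $u,v$ of $\ell_1$ split $c$ into two paths $p,q$ from $u$ to $v$, each containing an outer edge. Let $s,t$ be the two paths from $u$ to $v$ in $\ell_1$. No non-contractible closed walk is shorter than $|s|+|t|$, so every walk $w$ from $u$ to $v$ satisfies
\begin{equation}\label{eq:exchange}
w\not\sim t\ \Longrightarrow\ |w|\geq|s|
\qquad\text{and}\qquad
w\not\sim s\ \Longrightarrow\ |w|\geq|t|.
\end{equation}
If $p\sim s$, then $p\not\sim t$ and so $|p|\geq|s|$. Replacing $p$ by $s$ in $c$ would then give a second systole with fewer outer edges. By symmetry, neither $p$ nor $q$ is homotopic to $s$ or to $t$. In particular $|q|\geq\max(|s|,|t|)$ by~\eqref{eq:exchange}.

It follows that $p\cdot s\inv$ and $p\cdot t\inv$ are non-contractible and no longer than $c$. Having fewer outer edges, they are not second systoles, so they are in the class of $\ell_1$. So is $s\cdot t\inv$. The three paths $p,s,t$ thus contradict Lemma~\ref{lem:count} with $d=1$, and the claim is proved.

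If $c$ is disjoint from $\ell_1$, it is a cycle of $G'$. Otherwise, by the claim, $c$ is a walk that meets $\ell_1$ only at its endpoints, followed by a possibly trivial subpath of $\ell_1$. Lift the first part to $G'$, and continue along the copy $\beta_i$ on which it ends. We arrive at the starting vertex or at its twin.
\end{proof}

\begin{lemma}\label{lem:four}
A shortest candidate is a second systole.
\end{lemma}
\begin{proof}
Let $L$ be the length of a second systole. By Lemma~\ref{lem:valid}, it suffices to find a candidate of length at most $L$. We assume that $c_1,c_2,c_3$ are all longer than $L$, and show that $|c_4|\leq L$.

Since $|c_1|,|c_3|>L$, Lemma~\ref{lem:ear} gives a cycle $c$ of $G'$ that projects to a second systole. Since $|c_2|>L$, every cycle of $G'$ of length at most $L$ bounds a disk in $\hat S$, which is a union of faces. Among all such cycles $c$ and all disks $D\subset\hat S$ bounded by them, choose a pair with $D$ maximal for inclusion. If $D$ contained no cap, $c$ would be contractible in $S$. If it contained exactly one, $c$ would be in the class of $\ell_1$. So $D$ contains both caps. In particular, $\ell_1$ is non-separating, and $P$ is defined and has its endpoints in $D$.

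We claim that $P\subset D$. Otherwise $P$ has a subpath $r$ whose endpoints lie on $c$ and whose interior lies outside $D$. These endpoints split $c$ into two paths $p,q$. As $r$ is a shortest path in $G'$, we have $|r|\leq\min(|p|,|q|)$. The cycle $r\cup p$ thus has length at most $L$ and bounds a disk in $\hat S$. The interior of $D$ is connected and avoids $r\cup p$, so it lies either outside or inside this disk. In the latter case, $q$ splits the disk into $D$ and a disk bounded by $r\cup q$. Exchanging $p$ and $q$ if necessary, we may therefore assume that $r\cup p$ bounds a disk $E$ whose interior avoids $D$.

Now $E$ contains no cap, so $r\sim p$ in $S'$. The cycle $r\cup q$ is then homotopic to $c$ and no longer than $c$, so it projects to a second systole. It bounds the disk $D\cup E$, contrary to the maximality of $D$. This proves the claim.

Since $D$ contains $P$ and both caps, a thin collar of $c$ outside $D$ is not affected by the cuts. Hence $c$ is the projection of a closed walk of $S''$. This walk is non-contractible in $S''$ because $c$ is non-contractible in $S$. We conclude that $|c_4|\leq L$.
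\end{proof}

\section{Computing the second and third systoles}\label{sec:compute}

We begin with the second systole, for which it only remains to compute the candidates.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Compute $\ell_1$ with~\ref{a:sys}. One run of Dijkstra's algorithm finds $P$, and the surfaces $\hat S$ and $S''$ are built in linear time. Their components have complexity $O(n)$, genus at most $g$ and at most $b+1$ boundary components. Applying~\ref{a:sys} to those that are not simply connected gives $c_2$ and $c_4$.

The candidate $c_3$ is needed only when $\ell_1$ is non-separating, so that $g\geq1$. Running Dijkstra's algorithm from each vertex of $\beta_1$ finds it in $O(n^2\log n)$ time. Alternatively, apply~\ref{a:mssp} to the cap bounded by $\beta_1$, query the distance between each pair of twins, and run Dijkstra's algorithm for the closest pair. This takes $O(gn\log n)$ time.

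We return a shortest candidate, which is a second systole by Lemma~\ref{lem:four}. The total time is $O(n^2\log n)$ or $O((b^2+g^2)n\log n)$, according to the versions of the subroutines that are used.
\end{proof}

We now turn to the third systole. The argument is the same for every $k$, and the reader may take $k=3$ and $K=5$ throughout.

\begin{proof}[Proof of Theorem~\ref{thm:third}]
We compute the systoles one after the other. Suppose that $\ell_1,\dots,\ell_{k-1}$ are known, and call a closed walk \emph{new} if it is non-contractible and in the class of none of them. Put $K=2^{k-1}+1$. By Lemma~\ref{lem:count},
\begin{itemize}
\item[($*$)] among any $K$ pairwise non-homotopic walks with the same endpoints, there are two, say $p$ and $q$, such that $p\cdot q\inv$ is new.
\end{itemize}

\medskip\noindent\textbf{Algorithm.}
For each vertex $x$ we build a set $W_x$ of walks starting at $x$. We use a priority queue of walks, which initially contains the trivial walk at $x$. At each step we extract a shortest walk from the queue. If it is homotopic to a walk of $W_x$, we discard it. Otherwise we add it to $W_x$ and insert all its one-edge extensions in the queue. We stop as soon as $K$ walks of $W_x$ end at the same vertex.

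We then list all closed walks $p\cdot q\inv$ and $p\cdot e\cdot q\inv$, where $p,q\in W_x$ and $e$ is an oriented edge. We return a shortest new walk among those listed for all $x$.

\medskip\noindent\textbf{Correctness.}
The homotopy classes of walks starting at $x$ are the vertices of the lift of $G$ to the universal cover of $S$, and the search above is Dijkstra's algorithm in this lift. The lift is infinite and connected, so the stopping condition is eventually met. Let $R_x$ be the length of the last walk added to $W_x$. By the usual invariant of Dijkstra's algorithm, all walks of $W_x$ have length at most $R_x$, and every walk from $x$ of length less than $R_x$ is homotopic to a walk of $W_x$ that is no longer.

Let $c$ be a $k$-th systole and let $x$ be one of its vertices. We show that some new walk of length at most $|c|$ is listed for $x$.
\begin{enumerate}
\item If $R_x\leq|c|/2$, apply ($*$) to the $K$ walks of $W_x$ with the same endpoint. This gives a new listed walk of length at most $2R_x\leq|c|$.
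\item If $R_x>|c|/2$, write $c=p\cdot e\cdot q\inv$, where $p$ and $q$ start at $x$ and have length at most $|c|/2$. Replacing $p$ and $q$ by homotopic walks of $W_x$ that are no longer gives a listed walk homotopic to $c$, of length at most $|c|$.
\end{enumerate}

\medskip\noindent\textbf{Running time.}
At most $K$ walks of $W_x$ end at any given vertex. So $W_x$ has $O(Kn)$ elements, $O(Kn)$ walks enter the queue, and $O(K^2n)$ closed walks are listed for $x$. Since $W_x$ is closed under taking prefixes, all these walks have $O(Kn)$ edges. The same is true of $\ell_1,\dots,\ell_{k-1}$, which were found in the same way. By~\ref{a:test}, each homotopy test therefore takes $O(Kn)$ time.

An extracted walk is compared with the fewer than $K$ walks of $W_x$ that have the same endpoint, and deciding whether a listed walk is new takes $O(k)$ tests. This makes $O(kK^2n)$ tests for each $x$, and they dominate the other costs. Thus $\ell_k$ is found in $O(kK^3n^3)$ time. Summing over the first $k$ systoles gives $O(k\,8^kn^3)$, which is $O(n^3)$ for $k=3$.
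\end{proof}

\section{Discussion}\label{sec:discussion}

Ebbens and Lazarus observe that extending their method to the $k$-th systole would not give a fixed-parameter tractable algorithm. Theorem~\ref{thm:third} provides one. Moreover, its proof works for any $K$ satisfying ($*$), and $K$ can be taken polynomial in $k$. To see this, we apply to traces the linear algebra argument that bounds the size of sets with few distances~\cite{lrs}.

\begin{lemma}\label{lem:trace}
Under the hypotheses of Lemma~\ref{lem:count}, we also have $m\leq\binom{2d+4}{4}$.
\end{lemma}
\begin{proof}
There is a homomorphism $\rho\colon\pi_1(S)\to\mathrm{PSL}_2(\R)$ sending every non-trivial element to a hyperbolic one. If $\chi(S)<0$, take the holonomy of a hyperbolic metric with geodesic boundary. Otherwise $\pi_1(S)$ is $\Z$ or $\Z^2$, and it embeds in the diagonal subgroup, which is isomorphic to $\R$. The number $(\tr\rho(a))^2$ depends only on the class of $a$, and it equals $4$ only for $a=1$.

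Define $a_1,\dots,a_m$ as in the proof of Lemma~\ref{lem:count}, and let $M_i\in\mathrm{SL}_2(\R)$ represent $\rho(a_i)$. The numbers $(\tr M_iM_j\inv)^2$, for $i\neq j$, form a set $T$ with $\#T\leq d$ and $4\notin T$. The functions
\[
f_j(X)=\prod_{t\in T}\bigl((\tr XM_j\inv)^2-t\bigr),\qquad j=1,\dots,m,
\]
are polynomials of degree at most $2d$ in the four entries of $X$, and $f_j(M_i)\neq0$ exactly when $i=j$. They are thus linearly independent in a space of dimension $\binom{2d+4}{4}$.
\end{proof}

Running the same algorithm with $K=\binom{2k+2}{4}+1$ gives the first $k$ systoles in $O(k^{14}n^3)$ time. The matrices appear only in the analysis and are never computed.

We do not know the optimal bound in Lemmas~\ref{lem:count} and~\ref{lem:trace}; the powers of a single loop show that $m=d+1$ can occur. Nor do we know whether the third systole can be found in near-quadratic time. In our algorithm the only obstacle is the linear cost of each homotopy test.

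\end{document}
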